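# A Distributionally Robust Extremal Types Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extremal types theorem assumes that normalized maxima converge. We assume only that they eventually stay in an ambiguity set. The set may be a non-degenerate Kolmogorov, Lévy or Wasserstein ball with any centre, or a Kullback–Leibler or Rényi ball centred at a generalized extreme value (GEV) or log-concave law. We prove that the set then contains a GEV law, so the extremal types theorem is stable with the optimal constant one. We also prove that the worst-case tail index over all distributions satisfying the assumption is that of the heaviest GEV law in the set. For a GEV centre, the worst-case shape therefore tends to the reference shape as the radius shrinks, which fails when only one block size is constrained. Finally, we construct an upper confidence bound for all quantiles that is valid in finite samples without a domain of attraction. For heavy-tailed GEV data it is optimal up to a constant factor far beyond the sample.

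## 1. Introduction

Extreme value theory (EVT) extrapolates by means of a limit theorem. Let $M_n$ be the maximum of $n$ independent observations with distribution function $F$. If $(M_n-b_n)/a_n$ has a non-degenerate limit law, that law is GEV. Convergence cannot be checked from a sample, and it fails for laws as simple as the St. Petersburg distribution. This paper determines what remains of the theorem, and of the extrapolation built on it, when convergence is weakened to a bound on the model error.

### 1.1. Motivation and the Single-Block Approach

Blanchet, He and Murthy [5] fix a block size and place the law of the block maximum in a ball of radius $\delta$ around a GEV law of shape $\gamma$. They then maximize tail probabilities over the ball. For the Rényi divergence of order $\alpha>1$, the worst-case tail has shape $\gamma\alpha/(\alpha-1)$. For the Kullback–Leibler (KL) divergence and $\gamma>0$, it decays only logarithmically. Analogous results for Wasserstein balls and other divergences appear in [4, 7].

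These worst-case shapes do not depend on $\delta$. However well a heavy-tailed GEV model fits, the robust quantile exceeds the model quantile by at least a fixed power of the return period. Deo [7] removes this inflation with divergences of super-polynomial growth, which exclude heavier tails by design, and obtains asymptotic guarantees within a domain of attraction. Shape constraints on the density offer another route [1, 14].

### 1.2. Proposed Approach Based on All Block Sizes

The reason for trusting a GEV model is a statement about *all* large block sizes. We keep this feature and give up convergence. Given a set $\mathcal P$ of laws, we require, for every $n\ge n_0$, that

$$F^n(a_n\,\cdot\,+b_n)\in\mathcal P\quad\text{for some }a_n>0,\ b_n\in\mathbb R. \tag{1}$$

The normalizing constants are arbitrary, and the maxima may wander in $\mathcal P$ forever. This is a stronger assumption than the single-block constraint. For a Kolmogorov ball of positive radius around a GEV law, it is weaker than membership in that law's domain of attraction.

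We prove two statements for the standard ambiguity sets.

1. If some $F$ satisfies (1) for all large $n$, then $\mathcal P$ itself contains a GEV law (Theorem 1). No enlargement of $\mathcal P$ is needed.
2. The worst-case shape over all such $F$ equals the largest shape $\gamma^+$ of a GEV law in $\mathcal P$ (Theorem 4).

The non-parametric worst-case tail index is thus the value of a three-parameter problem.

### 1.3. The Role of the Discrepancy and Related Results

For balls around a GEV law of shape $\gamma$, we find $\gamma^+=\gamma+O(\delta)$ in the Kolmogorov and Wasserstein cases, and $\gamma^+=\gamma+O(\sqrt\delta)$ in the KL and Rényi cases. For $\gamma>0$, the shape $\gamma\alpha/(\alpha-1)$ of [5] is recovered as $\delta\to\infty$.

The closest classical results concern stochastic compactness of maxima [11, 12]. They describe when normalized maxima stay in *some* compact set of non-degenerate laws. Here the set is given, and we determine the exact range of exponents that it allows. The improvement obtained from constraints at every scale resembles Gehring's lemma [10], whose sharp one-dimensional forms have power functions as extremizers [3, 6].

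The proofs use the quantile approach to EVT (see [2]), Pólya peaks [8], and an averaging argument of Krein–Rutman type. Displacement convexity [17] handles metric balls. For divergence balls around a GEV law we prove a different convexity property, in the log quantile density coordinates of [18].

### 1.4. The Resulting Estimation Procedure

Section 5 centres a Kolmogorov ball at the empirical law of the block maxima. This gives an explicit upper bound on value at risk (VaR), valid at all levels simultaneously and for every sample size (Theorem 8). Theorem 9 gives a matching lower bound. Section 6 contains the proofs of the main results.

## 2. Extreme value distributions in quantile form

We identify a law with its distribution function. Let $\Lambda(s)=\exp(-e^{-s})$, let $\lambda=\Lambda'$, and let $S$ have law $\Lambda$. The *quantile curve* of $F$ is

$$q_F(s)=F^{\leftarrow}(\Lambda(s)),\qquad F^{\leftarrow}(u)=\inf\{x:F(x)\ge u\}.$$

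The variable $q_F(S)$ has law $F$. Quantile curves are exactly the nondecreasing left-continuous functions $\mathbb R\to\mathbb R$, and weak convergence of laws is convergence of their curves at continuity points. We write $q\in\mathcal P$ when the law of $q(S)$ belongs to $\mathcal P$.

In these coordinates, taking maxima is a translation: the curve of $F^n(a\,\cdot\,+b)$ is $(q_F(\cdot+\log n)-b)/a$. The GEV laws of shape $\gamma$ have curves $ah_\gamma+b$ with $a>0$, where

$$h_\gamma(s)=\int_0^s e^{\gamma u}\,du.$$

We write $G_\gamma$ for the law with curve $h_\gamma$. Since $h_\gamma(s+t)=e^{\gamma t}h_\gamma(s)+h_\gamma(t)$, a GEV law in $\mathcal P$ satisfies (1) for every $n$, with $a_n=n^\gamma$.

## 3. A non-parametric framework for all block sizes

Let $\mathcal D_{n_0}(\mathcal P)$ be the set of $F$ satisfying (1) for all integers $n\ge n_0$. We call $\mathcal D(\mathcal P)=\bigcup_{n_0}\mathcal D_{n_0}(\mathcal P)$ the domain of attraction of $\mathcal P$.

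### 3.1. Ambiguity sets

We need a substitute for non-degeneracy of the limit. Call $\mathcal P$ *proper* if it is weakly closed and there are $s_1<s_2$ and $\eta,c,C>0$ such that every $q\in\mathcal P$ satisfies

$$q(s_2)-q(s_1)\ge c,\qquad |q|\le C\ \text{ on }[s_1-\eta,\,s_2+\eta]. \tag{2}$$

Put $n_*=\lceil1/\eta\rceil$. A weakly compact set containing no point mass is proper with $\eta=1$. Indeed, its curves are uniformly bounded on compact sets, and curves with $q_k(k)-q_k(-k)\to0$ would have a constant limit point.

Call $\mathcal P$ *quantile-convex* if its quantile curves form a convex set. The following balls have centre $G$ and finite radius $\delta$.

**Kolmogorov balls.** The condition $\|P-G\|_\infty\le\delta$ is equivalent to

$$G^{\leftarrow}(u-\delta)\le P^{\leftarrow}(u)\le G^{\leftarrow}(u+\delta), \tag{3}$$

each inequality being imposed when its arguments lie in $(0,1)$. The ball is closed and quantile-convex. By (3), it is proper if $G^\leftarrow$ is non-constant on $(2\delta,1-2\delta)$. This holds whenever $G$ is continuous and $\delta<1/4$.

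**Lévy balls.** Here (3) holds with $\delta$ subtracted on the left and added on the right. The ball is closed and quantile-convex. It is proper if $G^\leftarrow$ increases by more than $2\delta$ on $(2\delta,1-2\delta)$.

**Wasserstein balls.** For $1\le\nu\le\infty$, we have $W_\nu(P,G)=\|q_P(S)-q_G(S)\|_{L^\nu}$. The ball is quantile-convex, tight, and closed by Fatou's lemma. It is proper if it contains no point mass.

**Rényi balls.** For $P\ll G$ and $1<\alpha<\infty$, let

$$D_\alpha(P,G)=\frac1{\alpha-1}\log E_P\Big[\Big(\frac{dP}{dG}\Big)^{\alpha-1}\Big].$$

Let $D_1$ and $D_\infty$ be the $P$-expectation and essential supremum of $\log(dP/dG)$. Set $D_\alpha=\infty$ if $P\not\ll G$. These divergences are nondecreasing in $\alpha$ and weakly lower semicontinuous [9]. Data processing gives, for every event $E$ with $G(E)>0$,

$$P(E)\log\frac1{G(E)}\le D_1(P,G)+\log2. \tag{4}$$

Rényi balls are therefore compact, and they are proper if $G$ has a density.

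We call $\mathcal P$ **admissible** if one of the following holds:

- **(A)** $\mathcal P$ is proper and quantile-convex;
- **(B)** $\mathcal P=\{P:D_\alpha(P,G)\le\delta\}$, where $1\le\alpha\le\infty$ and $G$ is a GEV law or has a log-concave density.

### 3.2. The robust extremal types theorem

**Theorem 1.** *Let $\mathcal P$ be admissible. Then $\mathcal D(\mathcal P)$ is non-empty if and only if $\mathcal P$ contains a GEV law. If it contains none, there is $R<\infty$ such that, whatever $F$ and $n_0$, condition (1) fails for some $n\in[n_0,Rn_0]$.*

**Corollary 2.** *Let $d$ be one of the discrepancies above, and put*

$$\delta=\limsup_{n\to\infty}d\big(F^n(a_n\,\cdot\,+b_n),\,G\big).$$

*If the ball around $G$ of some radius larger than $\delta$ is admissible, then there is a GEV law $H$ with $d(H,G)\le\delta$.*

For the Lévy distance and $\delta=0$, this is the Fisher–Tippett–Gnedenko theorem. The constant one cannot be improved, since $F$ may be the GEV law nearest to $G$.

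**Corollary 3.** *(a) If the normalized maxima of a strictly stationary, strongly mixing sequence have laws in an admissible set for all large $n$, that set contains a GEV law.*

*(b) Consider i.i.d. vectors in $\mathbb R^d$ with continuous margins $F_i\in\mathcal D(\mathcal P_i)$, where each $\mathcal P_i$ is admissible. Suppose the copula of the componentwise maximum lies between two fixed functions $C_-$ and $C_+$ for all large $n$. Then some max-stable law has its margins in $\mathcal P_1,\dots,\mathcal P_d$ and its copula between $C_-$ and $C_+$.*

**Example.** The St. Petersburg law lies in no classical domain of attraction, but it satisfies $1\le x(1-F(x))<2$ for $x\ge1$. Since $\Lambda$ is $e^{-1}$-Lipschitz, the Kolmogorov distance between $F^n(\sqrt2\,nx)$ and the Fréchet law $e^{-1/x}$ is at most $(\log2)/(2e)+o(1)$. Hence $F\in\mathcal D(\mathcal P)$ for the ball of radius $0.13$ around this Fréchet law.

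**Remark.** Some condition on the centre is needed in (B). If the observations have the law of $\lceil S\rceil$, then $M_n-\lfloor\log n\rfloor$ puts mass $O(e^{-|j|})$ on each integer $j$, uniformly in $n$. These laws stay in a Rényi ball around a law on the integers, and such a ball contains no GEV law.

## 4. Asymptotic analysis of worst-case tails

Let $\mathcal P$ be admissible and contain a GEV law. Let $\Gamma$ be the set of shapes of the GEV laws in $\mathcal P$. We show in Section 6 that $\Gamma$ is compact, and we put

$$\gamma^-=\min\Gamma,\qquad\gamma^+=\max\Gamma.$$

For $n_0\ge n_*$, define the worst-case tail

$$\bar F_{\mathcal P}(x)=\sup\{1-F^{n_0}(x):\ F^{n_0}\in\mathcal P,\ F\in\mathcal D_{n_0}(\mathcal P)\}.$$

Dropping the last constraint gives the single-block problem of [5].

**Theorem 4.** *(a) For each $\varepsilon>0$ there is $C_\varepsilon$, depending only on $\mathcal P$ and $\varepsilon$, with the following property. If (1) holds for $n_0\le n\le n_1$, where $n_0\ge n_*$, then*

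$$C_\varepsilon^{-1}\Big(\frac{n_1}{n_0}\Big)^{\gamma^--\varepsilon}\le\frac{a_{n_1}}{a_{n_0}}\le C_\varepsilon\Big(\frac{n_1}{n_0}\Big)^{\gamma^++\varepsilon}.$$

*(b) If $\gamma^+>0$, then*

$$\bar F_{\mathcal P}(x)=x^{-1/\gamma^++o(1)}\qquad(x\to\infty).$$

*If $\gamma^+=0$, then $\bar F_{\mathcal P}$ decays faster than every power. If $\gamma^+<0$, it vanishes for large $x$.*

Both exponents in (a) are attained by GEV laws. When $\gamma^+>0$, part (b) shows that $E\max(X,0)^k$ is finite throughout $\mathcal D(\mathcal P)$ exactly for those $k>0$ with $k<1/\gamma^+$. The theorem identifies the exponent of $\bar F_{\mathcal P}$; it does not assert regular variation.

**Proposition 5.** *Let the ball be centred at $G_\gamma$.*

*(a) As $\delta\to0$, we have $\gamma^\pm=\gamma+O(\delta)$ for Kolmogorov and Wasserstein balls, and $\gamma^\pm=\gamma+O(\sqrt\delta)$ for Rényi balls, including the KL case.*

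*(b) For Rényi balls, as $\delta\to\infty$, the shape $\gamma^+$ increases to the following limit without attaining it:*

$$\frac{\gamma\alpha}{\alpha-1}\quad(\gamma>0,\ 1<\alpha<\infty),\qquad \infty\quad(\gamma>0,\ \alpha=1),\qquad 1\quad(\gamma=0,\ \alpha=1).$$

The limits in (b) match the single-block results of [5]. Table 1 compares the two formulations.

**Table 1.** Worst-case tails around $G_\gamma$ with $\gamma>0$, for small $\delta>0$.

| Discrepancy | One block size | All block sizes |
|---|---|---|
| Kolmogorov | does not tend to zero | shape $\gamma+O(\delta)$ |
| $W_\nu$ with $\nu<1/\gamma$ | shape $1/\nu$ (see [4, 7]) | shape $\gamma+O(\delta)$ |
| KL | logarithmic decay [5] | shape $\gamma+O(\sqrt\delta)$ |
| Rényi with $1<\alpha<\infty$ | shape $\gamma\alpha/(\alpha-1)$ [5] | shape $\gamma+O(\sqrt\delta)$ |

The next result is a robust von Mises condition. It allows the local shape of a law in $\mathcal D(\mathcal P)$ to vary arbitrarily between $\gamma^-$ and $\gamma^+$.

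**Proposition 6.** *Let $\mathcal P$ be a Kolmogorov ball with continuous centre and $\delta<1/4$, containing a GEV law. Suppose $q_F$ is continuously differentiable, $q_F'>0$, and all difference quotients of $\log q_F'$ lie in $[\gamma^-,\gamma^+]$. Then $F\in\mathcal D_1(\mathcal P)$.*

## 5. Robust estimation of VaR in finite samples

We now seek an upper bound for $x_p=F^{\leftarrow}(p)$ from $N$ independent observations. Let $\mathcal M(n_0,\delta)$ be the class of $F$ such that, for every $n\ge n_0$, some $a_n>0$ and $b_n$ satisfy

$$\|F^n(a_n\,\cdot\,+b_n)-F^{n_0}\|_\infty\le\delta.$$

In words, larger block maxima resemble those of size $n_0$ up to location, scale and an error $\delta$. No GEV law enters the definition. For each $\delta>0$, every law in a classical domain of attraction belongs to $\mathcal M(n_0,\delta)$ for large $n_0$.

### 5.1. The estimator

The procedure uses ratios of quantile spacings, like Pickands' estimator [19], and extrapolates from two order statistics, like the tolerance limits of [13]. For $A,B,\rho>0$, let $\theta=\theta(A,B,\rho)$ solve

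$$\frac{\int_0^Be^{\theta s}\,ds}{\int_{-A}^0e^{\theta s}\,ds}=\rho. \tag{5}$$

The left side increases from $0$ to $\infty$ with positive derivative. Hence $\theta$ is unique and depends smoothly on $(A,B,\rho)$.

**Lemma 7.** *Let $q$ be nondecreasing, and suppose that*

$$q(z+B)-q(z)\le\rho\,\big(q(z)-q(z-A)\big)\quad\text{for all }z\ge y+A.$$

*Then, for $y+A<x\le s$,*

$$q(s)\le q(y)+\big(q(x)-q(y)\big)\frac{h_\theta(s+B-y-A)}{h_\theta(x-y-A)}.$$

*Proof.* Start a random walk $W$ at $x$, with step $B$ having probability $1/(1+\rho)$ and step $-A$ otherwise. Stop it when it leaves $[y+A,s)$. It stops almost surely, either in $[y,y+A)$ or in $[s,s+B)$. Let $\pi$ be the probability of the second case.

The stopped process $q(W)$ is a bounded supermartingale. By (5), the stopped process $h_\theta(W-y-A)$ is a bounded martingale. Optional stopping gives

$$q(x)-q(y)\ge\pi\,\big(q(s)-q(y)\big),\qquad h_\theta(x-y-A)\le\pi\,h_\theta(s+B-y-A).$$

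Eliminating $\pi$ proves the claim. ∎

**Algorithm 1.** The inputs are the sample, a block size $n_0\le N$, a tolerance $\delta$, an error probability $\beta\in(0,1)$ and a level $p$.

*Step 1 (Compute block maxima).* Let $m=\lfloor N/n_0\rfloor$, and let $Z_1\le\dots\le Z_m$ be the ordered maxima of disjoint blocks of size $n_0$. Put

$$r=\Big\lceil m\delta+\sqrt{\tfrac m2\log\tfrac4\beta}+\sqrt m\,\Big\rceil,\qquad \bar n=\max(n_0,\lceil\sqrt m\,\rceil),\qquad\tau_i=\Lambda^{-1}(i/m).$$

*Step 2 (Bound the shape).* Take each triple $1\le i<j<k\le m-r$ with $j>r$ and $Z_{i+r}<Z_{j-r}<Z_{k+r}$. Compute $\theta(A,B,\rho)$ for

$$A=\tau_j-\tau_i,\qquad B=\tau_k-\tau_j,\qquad\rho=\frac{Z_{k+r}-Z_{j-r}}{Z_{j-r}-Z_{i+r}}.$$

*Step 3 (Locate the largest observations).* Let $Y_1\ge\dots\ge Y_N$ be the ordered sample, and put $\beta_l=\beta/(4l(l+1))$. Let $\sigma_l^-$ and $\sigma_l^+$ be the $\beta_l$- and $(1-\beta_l)$-quantiles of the $l$-th largest of $N$ independent copies of $S$.

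*Step 4 (Extrapolate).* For each triple, take each pair $u<v$ for which $x=\sigma_u^-$ and $y=\sigma_v^+$ satisfy $\log\bar n+\tau_i\le y<x-A$. With $s=\max(\Lambda^{-1}(p),x)$, compute

$$Y_v+(Y_u-Y_v)\,\frac{h_\theta(s+B-y-A)}{h_\theta(x-y-A)}. \tag{6}$$

*Return* the smallest value $\hat x_p$ obtained, or $+\infty$ if there is none.

### 5.2. Coverage and optimality

**Theorem 8.** *For every $N\ge n_0$ and every $F\in\mathcal M(n_0,\delta)$,*

$$\mathbb P_F\big(x_p\le\hat x_p\ \text{ for all }p\in(0,1)\big)\ge1-\beta.$$

Write $T=1/(N(1-p))$ for the factor by which the return period exceeds the sample size.

**Theorem 9.** *Fix $n_0$, $\beta$ and $\delta\in(0,1/4)$. Let $F$ be a GEV law of shape $\gamma>0$, and let $\gamma^+$ be the largest shape in the Kolmogorov ball of radius $\delta$ around $G_\gamma$.*

*(a) As $N\to\infty$,*

$$\sup_{1\le T\le e^{\sqrt N}}\frac{\hat x_p}{x_p\,T^{\gamma^+-\gamma}}\le O_{\mathbb P}(1).$$

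*(b) For each $\xi\in(0,1)$ there is $c_\xi>0$ such that the following holds for all large $N$ and all $T\ge1$. If a statistic $\tilde x$ is an upper confidence bound of level $1-\beta$ for the $p$-quantile throughout $\mathcal M(n_0,\delta)$, then*

$$\mathbb P_F\big(\tilde x\ge c_\xi\,x_p\,T^{\gamma^+-\gamma}\big)\ge1-\beta-\xi.$$

In this range the price of robustness is exactly of order $T^{\gamma^+-\gamma}$, where $\gamma^+-\gamma=O(\delta)$.

### 5.3. On specifying the tolerance

For block sizes much smaller than $N$, the distance defining $\mathcal M(n_0,\delta)$ can be estimated from empirical distribution functions. For larger blocks, the bound $\delta$ is an assumption. Some assumption is unavoidable, because probability mass much smaller than $1/N$ can be moved arbitrarily far without being detected.

## 6. Proofs of main results

The proof of Theorems 1 and 4 has two steps. From a long range of block sizes we first extract a limiting curve whose scale function is dominated by one exponential. We then average the translates of this curve without leaving $\mathcal P$.

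### 6.1. Extraction of peaks

In this subsection $\mathcal P$ is any proper set. Given a curve $q$ and numbers $a(t)>0$ and $b(t)$, write

$$q_t=\frac{q(\cdot+t)-b(t)}{a(t)}.$$

**Lemma 10.** *There is $K\ge1$, depending only on $\mathcal P$, with the following property. Let $\mathcal T\subset\mathbb R$ be finite, with consecutive points at most $\eta$ apart, and let $q_t\in\mathcal P$ for $t\in\mathcal T$. Then, for $t,u\in\mathcal T$ and $\min\mathcal T\le z\le\max\mathcal T$,*

$$\Big|\log\frac{a(u)}{a(t)}\Big|\le K(1+|u-t|),\qquad\frac{|b(u)-b(t)|}{a(t)}\le e^{K(1+|u-t|)},$$

$$|q_t(s_1+z-t)|\le e^{K(1+|z-t|)}.$$

*Proof.* If $|u-t|\le\eta$, then (2) gives

$$c\,a(u)\le q(s_2+u)-q(s_1+u)\le2C\,a(t).$$

Evaluating $q(s_1+u)$ in both normalizations gives $|b(u)-b(t)|\le C(a(u)+a(t))$. Any two points $t,u\in\mathcal T$ are joined by at most $1+2|u-t|/\eta$ such steps, which yields the first two bounds. For the third, choose $u\in\mathcal T$ within $\eta$ of $z$ and use $|q(s_1+z)-b(u)|\le Ca(u)$. ∎

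A *peak of order $\kappa$* is a curve $q$, together with normalizing functions, such that

$$a(0)=1,\qquad a(t)\le e^{\kappa t}\ \text{ and }\ q_t\in\mathcal P\quad\text{for all }t\in\mathbb R. \tag{7}$$

By Lemma 10, the curves $q_t$ of a peak are bounded on each compact set uniformly in $t$, and $|\log a(t)|\le K(1+|t|)$.

**Lemma 11.** *Suppose $F_k$ satisfies (1) for $n_k\le n\le n_k'$, where $n_k\ge n_*$ and $L_k=\log(n_k'/n_k)\to\infty$. If its scale constants satisfy $a_{n_k'}/a_{n_k}\ge e^{\theta L_k}$ for all $k$, then for every $\theta_0<\theta$ there is a peak of some order $\kappa\ge\theta_0$. If instead $a_{n_k'}/a_{n_k}\le e^{\theta L_k}$, then for every $\theta_0>\theta$ there is a peak of some order $\kappa\le\theta_0$.*

*Proof.* Consider the first case, and suppress $k$. Let $\mathcal T\subset[0,L]$ consist of the points $t=\log(n/n_k)$, and put $f(t)=\log(a_n/a_{n_k})$. The gaps of $\mathcal T$ are at most $\min(\eta,1)$.

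Let $R=\sqrt L$ and $K'=3(K+|\theta_0|)$. Choose $t_1\in\mathcal T\cap[L-2R-1,L-2R]$, and define

$$g(t)=\theta_0t+\frac{K'}R(t-t_1)_+^2.$$

Let $t^*$ maximize $f-g$ on $\mathcal T$. By Lemma 10,

$$(f-g)(t_1)\ge(\theta-\theta_0)L-O(R),$$

whereas $(f-g)(t)=O(R)$ for $t\le R$. For $t\ge L-R$ and large $k$,

$$(f-g)(t)-(f-g)(t_1)\le(K+|\theta_0|)(2R+2)-K'R<0.$$

Hence $R<t^*<L-R$ for large $k$. The slope $\kappa_k=g'(t^*)$ lies in $[\theta_0,\theta_0+4K']$. Maximality gives

$$f(t^*+u)-f(t^*)\le\kappa_ku+\frac{K'u^2}R\qquad(t^*+u\in\mathcal T). \tag{8}$$

Let $q^{(k)}\in\mathcal P$ be the normalized curve at $t^*$. By Lemma 10 and Helly's selection theorem, along a subsequence $q^{(k)}$ converges to a curve $q$ and $\kappa_k\to\kappa\ge\theta_0$.

Fix $t\in\mathbb R$. The gaps of $\mathcal T$ at bounded distance from $t^*$ are $O(e^{-R})$. So there are $u_k\to t$ with $t^*+u_k\in\mathcal T$; for $t=0$ take $u_k=0$. By Lemma 10, along a further subsequence the normalizing constants at $t^*+u_k$, relative to those at $t^*$, converge to some $a(t)>0$ and $b(t)$. Closedness gives $q_t\in\mathcal P$, and (8) gives $a(t)\le e^{\kappa t}$.

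In the second case, apply the same maximization to $t\mapsto f(L-t)-f(L)$, with $-\theta$ and $-\theta_0$ in place of $\theta$ and $\theta_0$. Reflecting back gives (8) with bounded slopes $\kappa_k\le\theta_0$. The limit argument is unchanged. ∎

### 6.2. Averaging in quantile-convex sets

**Lemma 12.** *In case (A), the order of every peak belongs to $\Gamma$.*

*Proof.* For an integer $k\ge1$, put $w(t)=e^{-\kappa t-|t|/k}$ on the grid $2^{-k}\mathbb Z$. By (7), the sum $Z=\sum_tw(t)a(t)$ is finite and positive. Define

$$\bar q_k=Z^{-1}\sum_tw(t)a(t)\,q_t.$$

This is a locally uniform limit of finite convex combinations of the $q_t$, so $\bar q_k\in\mathcal P$. Its Stieltjes measure is

$$d\bar q_k(E)=Z^{-1}\sum_tw(t)\,dq(E+t).$$

If $u$ belongs to the grid, then $w(t-u)/w(t)$ lies between $e^{\kappa u-|u|/k}$ and $e^{\kappa u+|u|/k}$. Therefore

$$e^{\kappa u-|u|/k}\,d\bar q_k(E)\le d\bar q_k(E+u)\le e^{\kappa u+|u|/k}\,d\bar q_k(E).$$

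The curves $\bar q_k$ are uniformly bounded on compact sets, so they have a limit point $\bar q\in\mathcal P$. It satisfies $d\bar q(E+u)=e^{\kappa u}d\bar q(E)$ for every dyadic $u$. The locally finite measure $e^{-\kappa s}d\bar q(s)$ is thus invariant under a dense group of translations, and is a multiple of Lebesgue measure. By (2) it is non-zero. Hence $\bar q=ah_\kappa+b$ with $a>0$. ∎

### 6.3. Averaging in divergence balls

Assume (B), and write the density of $G$ as $e^{-V}$ on the interior $I$ of its support. After an affine change of variable, there is $\gamma$ such that

$$I\subset h_\gamma(\mathbb R),\qquad V\circ h_\gamma\text{ is convex on }h_\gamma^{-1}(I). \tag{9}$$

For a log-concave density, take $\gamma=0$. For $G=G_\gamma$, we have $V(h_\gamma(y))=(1+\gamma)y+e^{-y}$.

By (9), $V$ is continuous on $I$. It is nonincreasing to the left of some point $x^*$ in the closure of $I$, and nondecreasing to its right. This point can be taken finite because $e^{-V}$ is integrable.

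Let $P\ll G$ have curve $q$. Then $q$ takes values in $I$, and $P(q(s))=\Lambda(s)$. Differentiating gives $P'(q(s))q'(s)=\lambda(s)$ almost everywhere. Here $q'$ is the almost-everywhere derivative, so jumps of $q$ are allowed. The log likelihood ratio at $q(s)$ is therefore

$$\ell_q(s)=\log\lambda(s)-\log q'(s)+V(q(s)). \tag{10}$$

According as $\alpha=1$, $1<\alpha<\infty$ or $\alpha=\infty$, membership of $q$ in $\mathcal P$ means

$$E\,\ell_q(S)\le\delta,\qquad E\,e^{(\alpha-1)\ell_q(S)}\le e^{(\alpha-1)\delta},\qquad\text{or}\qquad\ell_q\le\delta\ \text{a.e.} \tag{11}$$

Each of these constraints is monotone and convex in $\ell_q$.

For $q\in\mathcal P$ we have $Ee^{-\ell_q(S)}\le1$ and $E\ell_q(S)\le\delta$, so $E|\ell_q(S)|\le\delta+2$. Applying (4) to half-lines shows that, for $s$ in a compact interval $J$, all values $q(s)$ with $q\in\mathcal P$ lie in one compact subset of $I$. Thus (10) gives

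$$\sup_{q\in\mathcal P}\int_J|\log q'(s)|\,ds<\infty. \tag{12}$$

**Lemma 13.** *Let $\mu:\mathbb R\to I$ be nondecreasing, and let $v$ be measurable with $0<v\le\mu'$ a.e. There is a locally absolutely continuous curve $q:\mathbb R\to I$ with $q'=v$ and $V(q)\le V(\mu)$ a.e. The law of $q(S)$ is absolutely continuous with respect to $G$.*

*Proof.* Let $s^*=\sup\{s:\mu(s)<x^*\}\in[-\infty,\infty]$, and put

$$q(s)=x^*+\int_{s^*}^sv(u)\,du.$$

The integral of $v$ over an interval is at most the increment of $\mu$. Hence $\mu(s)\le q(s)<x^*$ for $s<s^*$, and $x^*<q(s)\le\mu(s)$ for $s>s^*$. If $s^*$ is finite, then $x^*\in I$. So $q$ is finite, takes values in $I$, and satisfies $V(q)\le V(\mu)$ away from $s^*$.

For a Lebesgue null set $E$, a change of variables gives $\int\mathbf 1_E(q)\,v\,ds=0$. Since $v>0$, the law of $q(S)$ has a density on $I$. ∎

**Lemma 14.** *(a) Let $q_1,\dots,q_k\in\mathcal P$, and let $w_1,\dots,w_k$ be nonnegative with sum one. There is a locally absolutely continuous $q\in\mathcal P$ with $\log q'=\sum_jw_j\log q_j'$ a.e. In particular, $\Gamma$ is an interval.*

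*(b) If $q_k\in\mathcal P$, $c_k\in\mathbb R$, and $\log q_k'(s)-c_k\to\theta s$ in $L^1_{\rm loc}$, then $\theta\in\Gamma$.*

*Proof.* (a) Put $y_j=h_\gamma^{-1}\circ q_j$ and $\mu=h_\gamma(\sum_jw_jy_j)$. By (9), $V(\mu)\le\sum_jw_jV(q_j)$. The arithmetic–geometric mean inequality gives, almost everywhere,

$$\mu'=e^{\gamma\sum_jw_jy_j}\sum_jw_jy_j'\ \ge\ \prod_j\big(e^{\gamma y_j}y_j'\big)^{w_j}=\prod_j(q_j')^{w_j}.$$

Apply Lemma 13 with $v$ equal to the last product. By (10), the resulting curve satisfies $\ell_q\le\sum_jw_j\ell_{q_j}$, so $q\in\mathcal P$ by (11). If the $q_j$ are GEV curves, then $q$ is a GEV curve whose shape is the weighted average of theirs.

(b) By (12), the $c_k$ are bounded. Pass to a subsequence along which $c_k\to c_\infty$, $\log q_k'(s)\to\theta s+c_\infty$ a.e., and $q_k$ converges to a curve $\mu$ with values in $I$. Fatou's lemma on intervals gives $\mu'(s)\ge e^{\theta s+c_\infty}$ a.e.

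Lemma 13 now supplies a GEV curve $q$ with $q'(s)=e^{\theta s+c_\infty}$ and $V(q)\le V(\mu)$. By (10), $\ell_q\le\lim_k\ell_{q_k}$ a.e. The constraints (11) pass to this limit by Fatou's lemma. For $\alpha=1$, this uses uniform integrability of the negative parts, which follows from $Ee^{-\ell_{q_k}(S)}\le1$. Hence $q\in\mathcal P$. ∎

**Lemma 15.** *In case (B), the order of every peak belongs to $\Gamma$.*

*Proof.* Let $q$ be a peak of order $\kappa$, and put $\psi=\log q'\in L^1_{\rm loc}$. Then $\log q_t'=\psi(\cdot+t)-\log a(t)$. For $L\ne0$, define

$$\Psi_L(s)=\frac1L\int_0^L\psi(s+t)\,dt.$$

Translation is continuous in $L^1_{\rm loc}$. So $\Psi_L$ is the $L^1_{\rm loc}$ limit of the sums $k^{-1}\sum_{j=1}^k\psi(\cdot+jL/k)$. By Lemma 14(a), each such sum equals $\log\tilde q'$ plus a constant, for some $\tilde q\in\mathcal P$. Moreover,

$$\Psi_L(s)-\Psi_L(0)=\frac1L\int_0^s\big(\psi(u+L)-\psi(u)\big)\,du=s\,\frac{\log a(L)}L+\frac1L\int_0^s(\log q_L'-\log q_0')\,du.$$

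By (12), the last term is $O(1/|L|)$, locally uniformly in $s$.

A diagonal choice and Lemma 14(b) show that $\Gamma$ contains every limit point of $L^{-1}\log a(L)$ as $L\to\pm\infty$. These ratios are bounded for $|L|\ge1$. By (7), they are at most $\kappa$ for $L>0$ and at least $\kappa$ for $L<0$. Since $\Gamma$ is an interval, $\kappa\in\Gamma$. ∎

### 6.4. Proofs of Theorems 1 and 4 and their corollaries

*Proof of Theorem 1.* A GEV law in $\mathcal P$ belongs to $\mathcal D_1(\mathcal P)$. Conversely, suppose (1) can hold on ranges $[n_k,n_k']$ with $n_k'/n_k\to\infty$. We may replace $n_k$ by $\max(n_k,n_*)$. By Lemma 10, the hypothesis of Lemma 11 holds for large $k$ with $\theta=-2K$. Hence a peak exists, and $\Gamma\neq\emptyset$ by Lemma 12 or Lemma 15. ∎

The GEV laws in a proper set have a compact set of parameters. Indeed, if $ah_\theta+b\in\mathcal P$, then Lemma 10 with $a(t)=e^{\theta t}$ gives $|\theta|\le K$. Condition (2) then bounds $|b|$ and keeps $a$ away from $0$ and $\infty$. Closedness of $\mathcal P$ finishes the argument. In particular, $\Gamma$ is compact.

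*Proof of Theorem 4.* (a) If the upper bound failed, there would be examples with

$$a_{n_k'}/a_{n_k}\ge k\,(n_k'/n_k)^{\gamma^++\varepsilon}.$$

Lemma 10 forces $n_k'/n_k\to\infty$. Lemma 11 then gives a peak of order at least $\gamma^++\varepsilon/2$, contradicting Lemma 12 or Lemma 15. The lower bound follows in the same way from the second half of Lemma 11.

(b) Take $F$ as in the definition of $\bar F_{\mathcal P}$, with $a_{n_0}=1$ and $b_{n_0}=0$. Let $q$ be the curve of $F^{n_0}$. For each integer $j\ge0$, choose $n$ with $\log(n/n_0)\in[j,j+1]$. Lemma 10 and part (a) give

$$q(s_1+j+1)-q(s_1+j)\le2e^{2K}a_n\le C_\varepsilon'\,e^{(\gamma^++\varepsilon)j}.$$

Sum over $j$ and use $q(s_1)\le C$. If $\gamma^+<0$, take $\varepsilon<|\gamma^+|$ to see that $q$ is bounded above, uniformly in $F$. If $\gamma^+\ge0$, we get $q(s)\le C_\varepsilon''e^{(\gamma^++\varepsilon)s}$ for $s\ge s_1$, again uniformly in $F$. Since $1-F^{n_0}(q(s))\le e^{-s}$, the upper bounds follow.

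For the lower bound, take $F=H^{1/n_0}$, where $H\in\mathcal P$ is a GEV law of shape $\gamma^+$. ∎

*Proof of Corollary 2.* By Theorem 1, the ball of radius $\delta+\varepsilon$ contains a GEV law for every small $\varepsilon>0$. The corresponding parameter sets are compact and nested, so they have a common point. ∎

*Proof of Corollary 3.* (a) Let $F_n$ be the law of $M_n$. Strong mixing implies Leadbetter's condition $D(u_n)$ for every sequence $u_n$. Hence [15, Lemma 3.3.2] gives $\|F_{jn}-F_n^j\|_\infty\to0$ for each fixed integer $j$. With $N_k=k!$, it follows that $\|F_{e^tN_k}-F_{N_k}^{e^t}\|_\infty\to0$ whenever $e^t$ is rational.

Let $q^{k,t}$ be the curve of $F_{e^tN_k}$. For fixed $s$ and rational $e^t,e^u$, we obtain

$$q^{k,t}(s+u-t-o(1))\le q^{k,u}(s)\le q^{k,t}(s+u-t+o(1)).$$

The comparisons in the proof of Lemma 10 therefore hold for $|u-t|\le\eta/2$ and large $k$. Chaining them shows that the normalized versions of $q^{k,0}$ are locally bounded. It also shows that, for each fixed $t$, the relative locations are bounded and the relative scales stay away from $0$ and $\infty$. Any limit curve $q$ thus has $q_t\in\mathcal P$, for suitable $a(t)$ and $b(t)$, whenever $e^t$ is rational. Its law belongs to $\mathcal D_1(\mathcal P)$, and Theorem 1 applies.

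(b) Theorem 1 supplies the margins. Let $C$ be the copula of one observation, so that the maximum has copula $C_n(u)=C(u^{1/n})^n$. For $x\in[0,\infty)^d$, put $L_t(x)=t(1-C(e^{-x/t}))$. These functions vanish at $0$, are $1$-Lipschitz in each coordinate, and satisfy $L_t(cx)=cL_{t/c}(x)$. Also $L_t(x)+\log C_{\lfloor t\rfloor}(e^{-x})\to0$ as $t\to\infty$.

Let $L$ be a locally uniform limit point of $(\log T)^{-1}\int_1^TL_t\,dt/t$ as $T\to\infty$. Then $L(cx)=cL(x)$. The function $C^*(u)=\exp(-L(-\log u))$ has uniform margins and is a limit of distribution functions of maxima of Poisson samples. It is therefore a max-stable copula, and averaging preserves the bounds $C_-\le C^*\le C_+$. ∎

### 6.5. Proofs of Propositions 5 and 6

*Proof of Proposition 5.* (a) For a GEV curve $q$ of shape $\theta$, the integrals $I_j=\int_j^{j+1}q$ satisfy

$$e^\theta=\frac{I_2-I_1}{I_1-I_0}.$$

On a Kolmogorov or Wasserstein ball around $G_\gamma$, we have $\int_0^3|q-h_\gamma|=O(\delta)$ uniformly. Hence $\theta=\gamma+O(\delta)$. By Pinsker's inequality, a Rényi ball lies in the Kolmogorov ball of radius $\sqrt{\delta/2}$.

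(b) A GEV law $H$ of shape $\theta>0$ has a bounded density of order $x^{-1-1/\theta}$ at infinity. It can be translated so that its support lies in the interior of that of $G_\gamma$. Whether some GEV law of shape $\theta$ has finite divergence from $G_\gamma$ is thus decided at $+\infty$.

For $\gamma>0$ and $1<\alpha<\infty$, the relevant integrand has order $x^{-1-\alpha/\theta+(\alpha-1)/\gamma}$. It is integrable exactly when $\theta<\gamma\alpha/(\alpha-1)$. For $\alpha=1$ and $\gamma>0$, one needs a finite logarithmic moment, which always exists. For $\alpha=1$ and $\gamma=0$, one needs a finite mean, that is, $\theta<1$. Since $\gamma^+\in\Gamma$ for every finite $\delta$, the limits are not attained. ∎

*Proof of Proposition 6.* Let $q^-,q^+\in\mathcal P$ be GEV curves of shapes $\gamma^-,\gamma^+$, and let $f=q_F(\cdot+\log n)$. Consider the closed strips

$$E_s=\{(a,b)\in\mathbb R^2:\ af(s)+b\text{ lies between }q^-(s)\text{ and }q^+(s)\}.$$

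The function $f'(s)e^{-\gamma^-s}$ is nondecreasing, and $f'(s)e^{-\gamma^+s}$ is nonincreasing. Hence, for $z_1<z_2<z_3$, the ratio

$$\frac{f(z_3)-f(z_2)}{f(z_2)-f(z_1)}$$

lies between the same ratios for $q^-$ and $q^+$. By continuity, it equals the ratio for some convex combination of $q^-$ and $q^+$. An affine image of $f$ agrees with that combination at all three points.

Thus any three strips intersect. Two strips with different indices have compact intersection, so Helly's theorem on convex sets gives a point $(a,b)$ common to all of them. The function $af+b$ obeys the band (3), because $q^-$ and $q^+$ do. The band forces a strict increase between two points, so $a>0$ and $af+b\in\mathcal P$. ∎

### 6.6. Proofs of Theorems 8 and 9

*Proof of Theorem 8.* Let $q=q_F$, and realize the observations as $q(S_1),\dots,q(S_N)$ with independent copies of $S$. Let $\hat G$ be the empirical law of the block maxima. The Dvoretzky–Kiefer–Wolfowitz inequality [16] states that $\mathbb P(\|\hat G-F^{n_0}\|_\infty>\epsilon)\le2e^{-2m\epsilon^2}$. Together with $2\sum_l\beta_l\le\beta/2$, it shows that with probability at least $1-\beta$,

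$$\|\hat G-F^{n_0}\|_\infty\le\sqrt{\frac{\log(4/\beta)}{2m}},\qquad q(\sigma_l^-)\le Y_l\le q(\sigma_l^+)\ \text{ for all }l.$$

Work on this event. For real $t\ge\log\bar n$ and $n=\lfloor e^t\rfloor$, we have

$$0\le F^n-F^{e^t}\le F^n(1-F)\le1/n\le m^{-1/2}.$$

Hence $P=F^{e^t}(a_n\,\cdot\,+b_n)$ satisfies $\|P-\hat G\|_\infty\le r/m$. For each triple of Step 2, this gives

$$P^\leftarrow(i/m)\le Z_{i+r},\qquad P^\leftarrow(j/m)\ge Z_{j-r},\qquad P^\leftarrow(k/m)\le Z_{k+r}.$$

Taking differences eliminates $a_n$ and $b_n$:

$$q(t+\tau_k)-q(t+\tau_j)\le\rho\,\big(q(t+\tau_j)-q(t+\tau_i)\big)\qquad(t\ge\log\bar n).$$

So Lemma 7 applies to every pair in Step 4. The ratio of $h_\theta$ values there is at least one. Its bound can therefore only increase when $q(x)$ is replaced by $Y_u\ge q(x)$ and $q(y)$ by $Y_v\le q(y)$. Every value (6) is thus at least $q(s)\ge x_p$. ∎

*Proof of Theorem 9(a).* Put $G=F^{n_0}$, and let $H$ be a GEV law of shape $\gamma^+\ge\gamma$ with $\|H-G\|_\infty\le\delta$. Both distribution functions are continuously differentiable on $\mathbb R$. The contact sets $E_\pm=\{H-G=\pm\delta\}$ are compact and disjoint.

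We have $H>0$ on $E_-$. Otherwise, at such a point $G=\delta$ and $H'=0<G'$, so $H-G<-\delta$ just to its right.

We claim that there are $z_1<z_2<z_3$ with $z_1,z_3\in E_-$ and $z_2\in E_+$. If not, some compact non-degenerate interval $J\subset\{H>0\}$ misses $E_+$ and contains $E_-$ in its interior. Let $H_\varepsilon$ be the GEV law of shape $\gamma^++\varepsilon$ agreeing with $H$ at the endpoints of $J$. Its curve is a convex function of $q_H$. Hence $H_\varepsilon\ge H$ on $J$ and $H_\varepsilon\le H$ off $J$. Furthermore,

$$\max_J(H-G)<\delta,\qquad\inf_{\mathbb R\setminus J}(H-G)>-\delta,$$

and $H_\varepsilon\to H$ uniformly. So $\|H_\varepsilon-G\|_\infty\le\delta$ for small $\varepsilon>0$. This contradicts the maximality of $\gamma^+$ and proves the claim.

Take $i,j,k$ to be the integer parts of $mH(z_1)$, $mH(z_2)$ and $mH(z_3)$. We have $r/m=\delta+O(N^{-1/2})$, and $G^\leftarrow$ is smooth near each $G(z_l)\in(0,1)$. Therefore

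$$(Z_{i+r},Z_{j-r},Z_{k+r})=(z_1,z_2,z_3)+O_{\mathbb P}(N^{-1/2}).$$

With probability tending to one, this triple occurs in Step 2. Since $q_H(\Lambda^{-1}(H(z_l)))=z_l$, smoothness of the solution of (5) gives $\theta=\gamma^++O_{\mathbb P}(N^{-1/2})$.

If $S_{(l)}$ is the $l$-th largest of $S_1,\dots,S_N$, then $Ne^{-S_{(l)}}$ converges in law to a Gamma variable of shape $l$. Thus $\sigma_l^\pm-\log N$ converges for each $l$. This Gamma variable is below $l/2$ with probability exponentially small in $l$, so the limit of $\sigma_l^+-\log N$ tends to $-\infty$ as $l\to\infty$.

We can consequently take $u=1$ and a fixed $v$ such that, for large $N$, both $x-y-A\ge1$ and $y\ge\log\bar n+\tau_i$. Here $Y_1$ and $Y_v$ are $O_{\mathbb P}(N^\gamma)$, and $s-y=\log T+O(1)$ uniformly in $T\ge1$. So (6) is at most $O_{\mathbb P}(1)N^\gamma T^\theta$, uniformly in $T\ge1$. Finally, $x_p\asymp(NT)^\gamma$, and $T^{\theta-\gamma^+}=O_{\mathbb P}(1)$ uniformly for $0\le\log T\le\sqrt N$. ∎

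*Proof of Theorem 9(b).* We alter the tail beyond the sample. Let $q=q_F$, $G=F^{n_0}$ and $s_0=\log(N/\xi)$. Define $\tilde F$ by the curve

$$\tilde q(s)=\begin{cases}q(s),&s\le s_0,\\ q(s_0)+q'(s_0)\,h_{\gamma^+}(s-s_0),&s>s_0.\end{cases}$$

By Proposition 6, every $\tilde F^n$ has an affine image within Kolmogorov distance $\delta$ of $G$.

The law $\tilde G=\tilde F^{n_0}$ satisfies $\tilde G\le G$. It differs from $G$ only where $\tilde G\ge e^{-\xi n_0/N}$, and this level is at least $1-\delta$ for large $N$. The $\delta$-ball around $G$ is then contained in the $\delta$-ball around $\tilde G$. Hence $\tilde F\in\mathcal M(n_0,\delta)$.

The samples $(q(S_i))_{i\le N}$ and $(\tilde q(S_i))_{i\le N}$ coincide with probability at least $\Lambda(s_0)^N\ge1-\xi$. Validity of $\tilde x$ under $\tilde F$ therefore gives

$$\mathbb P_F\big(\tilde x\ge\tilde q(\Lambda^{-1}(p))\big)\ge1-\beta-\xi.$$

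Both $q(s_0)$ and $q'(s_0)$ have order $N^\gamma$, and $\Lambda^{-1}(p)=\log(NT)+O(1)$. Consequently

$$\tilde q(\Lambda^{-1}(p))\asymp N^\gamma T^{\gamma^+}\asymp x_p\,T^{\gamma^+-\gamma},$$

uniformly for $T\ge1$ and large $N$. ∎
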